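\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{re}[thm]{Remark}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title[Equations in free polynilpotent groups and Lie algebras]{Equational
Noetherianity of free polynilpotent groups and Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gupta and Romanovskii proved that in a free solvable group every system
of equations in finitely many unknowns is equivalent to a finite
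subsystem. We prove this for all free polynilpotent groups, and for all
free polynilpotent Lie algebras over an arbitrary field. In particular,
free solvable Lie algebras of every derived length are equationally
Noetherian. For Lie algebras we may even allow equations in the
universal enveloping algebra, which extends a theorem of Romanovskii and
Shestakov on the metabelian case in characteristic zero. The proof
describes all relations satisfied by a limit of solutions in terms of a
single change of coordinates, whose inverse has coefficients in skew
fields of fractions, and then specialises this description.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

We begin by recalling the analogue of Hilbert's basis theorem for
groups. An \emph{equation} over a group $G$ is a word in unknowns
$z_1,\ldots,z_n$ and constants from $G$, and its solutions are the
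points of $G^n$ at which it takes the value $1$. The group is
\emph{equationally Noetherian} if, for each $n$, every system of
equations has the same solutions as some finite subsystem. A
\emph{class} of groups is equationally Noetherian if every system
without constants has a finite subsystem that is equivalent to it in all
members of the class simultaneously. The same definitions apply to Lie
algebras over a field. The property says that the Zariski topology on
$G^n$ is Noetherian, and much of algebraic geometry over $G$ depends on
it \cite{BMR99}.

Let $\Phi$ be a free group or a free Lie algebra, and write $\gamma_j$
for the terms of the lower central series, so that
$\gamma_1(\Phi)=\Phi$. Given positive integers $c_1,\ldots,c_r$, set
\[ \Phi_0:=\Phi, \qquad \Phi_j:=\gamma_{c_j+1}(\Phi_{j-1})
\quad (j=1,\ldots,r). \]
The quotient $\Phi/\Phi_r$ is called \emph{free polynilpotent of type
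$(c_1,\ldots,c_r)$}. It is free nilpotent when $r=1$, and free solvable
when all $c_j$ equal $1$.

\begin{thm}[Main Theorem]\label{thm:main1}
Every free polynilpotent group, and every free polynilpotent Lie algebra
over a field, is equationally Noetherian. The rank may be finite or
infinite. Moreover, the free polynilpotent groups of a fixed type form
an equationally Noetherian class, as do the free polynilpotent Lie
algebras of a fixed type over a fixed field.
\end{thm}

\begin{cor}
Free solvable Lie algebras of any rank and any derived length, over any
field, are equationally Noetherian.
\end{cor}

For a Lie algebra $G$ there is a wider notion of equation. An
\emph{enveloping equation} is a non-commutative polynomial in
$z_1,\ldots,z_n$ with constants from the universal enveloping algebra
$U(G)$. Its solutions are the points of $G^n$ at which it vanishes in
$U(G)$.

\begin{thm}\label{thm:main2}
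In a free polynilpotent Lie algebra over any field, every system of
enveloping equations in finitely many unknowns is equivalent to a finite
subsystem.
\end{thm}

For groups, the induction step in our proof is a statement of
independent interest.

\begin{thm}\label{thm:main3}
Fix $c,\ell\geq 1$. Let $\cG$ be an equationally Noetherian class of
groups, each of which has a series of normal subgroups of length at most
$\ell$ with torsion-free abelian factors. Then the groups
$\Phi/\gamma_{c+1}(R)$, where $\Phi$ is free and $\Phi/R\in\cG$, form an
equationally Noetherian class.
\end{thm}

We now compare these theorems with earlier work. Linear groups are
equationally Noetherian by Hilbert's theorem \cite{BMR99}, and so are
finitely generated abelian-by-nilpotent groups \cite{Bryant}. Gupta and
Romanovskii \cite{GR} treated free solvable groups by means of wreath
products with an abelian base, and Romanovskii \cite{Rom} extended their
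result to rigid solvable groups. These are the closest predecessors of
Theorems~\ref{thm:main1} and~\ref{thm:main3}. For geometric methods,
which apply to quite different groups, see \cite{GH,KV}. Among Lie
algebras, the finitely generated nilpotent and metabelian ones are
equationally Noetherian; see the survey \cite{Shev}. Romanovskii and
Shestakov \cite{RS} proved Theorem~\ref{thm:main2} for free metabelian
Lie algebras of finite rank in characteristic zero. To our knowledge,
the cases of free solvable Lie algebras of arbitrary derived length and
of free polynilpotent groups of arbitrary type have remained open.

The results of \cite{GR,Rom} add one abelian layer at a time. Equations
in such a layer are linear over an Ore domain, so they span a module of
finite rank. In a nilpotent layer of class at least two, the quadratic
equations already span a module of infinite rank. Some care is needed
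here, since the ordinary wreath product of a non-abelian group with an
infinite group is never equationally Noetherian \cite{BMRom}.

Our solution is to look for finitely many \emph{coordinates} rather than
finitely many generating relations. We pass to the ultraproduct of a
sequence of solutions. There, homogeneous elements are either free or
else one of them is a polynomial in the others, much as in the
ultraproducts of polynomial rings studied by Erman, Sam and Snowden
\cite{ESS}. This leads to weighted coordinates in which the relations
are exactly the expressions of large weight. To invert the change of
coordinates we need skew fields of fractions, and a semicontinuity
argument of Strebel's \cite{Strebel} lets us specialise the resulting
identities to almost all of the original solutions at once.

Section~\ref{sec:wreath} recalls the wreath products in which free
polynilpotent groups and Lie algebras embed. Section~\ref{sec:limit}
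sets up the induction, and Section~\ref{sec:fractions} constructs the
algebra in which coordinates can be changed. We choose the coordinates
in Section~\ref{sec:coordinates} and prove the theorems in
Section~\ref{sec:back}, using a proposition whose proof is postponed to
Section~\ref{sec:rank}. Section~\ref{sec:disc} lists some questions.

\section{Polynilpotent objects and wreath products}\label{sec:wreath}

We treat groups and Lie algebras together. An \emph{object} over a field
is either a Lie algebra over that field or a group. In the group case
the field has characteristic zero and only serves as a field of
coefficients. We write $H(G)$ for the universal enveloping algebra or
the group algebra of $G$. It is a cocommutative Hopf algebra, and
$H(G)^{\otimes m}=H(G^m)$. Unless another field is indicated, we work
over a fixed algebraically closed field $k$, with $k=\CC$ for groups.

A group is \emph{admissible} if it has a finite series of normal
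subgroups with torsion-free abelian factors, and a Lie algebra is
admissible if it has a finite series of ideals with abelian factors. A
class is admissible if its members have such series of bounded length.
Subobjects, finite products and ultraproducts of members of an
admissible class are admissible.

If $G$ is admissible, then $H(G)$ is a left and right Ore domain.
Indeed, it is built from the field by forming skew polynomial rings,
skew Laurent polynomial rings and directed unions, and these operations
preserve Ore domains. We write $D_m(G)$ for the skew field of fractions
of $H(G)^{\otimes m}$. A square matrix $M$ over an Ore domain is
\emph{nonsingular} if it is invertible over the skew field of fractions
or, equivalently, if $uM\neq 0$ for each non-zero row $u$ over the
domain. This does not change when we pass to a larger Ore domain, for
instance by extending the ground field.

Fix $c\geq 1$. For a vector space $V$, let $\Lie(V)$ be the free Lie
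algebra on $V$ modulo its terms of degree greater than $c$. For an
object $G$ and a set $Y$, let $H(G)Y$ be the free left $H(G)$-module on
$Y$. Then $G$ acts on $\Lie(H(G)Y)$, by derivations or by automorphisms,
and we define
\[ W_c(G,Y):=\Lie(H(G)Y)\rtimes G
\quad\text{or}\quad
W_c(G,Y):=\exp\bigl(\Lie(H(G)Y)\bigr)\rtimes G, \]
respectively. Here $\exp$ denotes the group given by the
Baker--Campbell--Hausdorff formula. In both cases we write elements as
pairs $(p,g)$ with $p\in\Lie(H(G)Y)$ and $g\in G$. For a class $\cG$,
let $W_c(\cG)$ consist of all $W_c(G,Y)$ with $G\in\cG$ and $Y$
arbitrary. If $\cG$ is admissible, then so is $W_c(\cG)$.

The next lemma is a form of Shmel'kin's embedding \cite{Shm1,Shm2}.

\begin{lm}\label{lm:embedding}
Let $\Phi$ be the free object on $Y$, and let $G=\Phi/R$. The
homomorphism $\Phi\to W_c(G,Y)$ that sends $y\in Y$ to $(y,\bar y)$,
where $\bar y$ is the image of $y$ in $G$, has kernel $\gamma_{c+1}(R)$.
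\end{lm}

\begin{proof}
For $c=1$ this is the Magnus embedding $R/[R,R]\hookrightarrow H(G)Y$.
In the group case its image lies in $(\ZZ G)Y$, so a basis of the free
abelian group $R/[R,R]$ stays linearly independent over $k$. For general
$c$, the kernel lies between $\gamma_{c+1}(R)$ and $R$. As $R$ is free,
$\gamma_j(R)/\gamma_{j+1}(R)$ is the $j$-th Lie power of $R/[R,R]$. For
$j\leq c$ it therefore injects into the degree-$j$ part of
$\Lie(H(G)Y)$.
\end{proof}

\section{The limit of a sequence of solutions}\label{sec:limit}

Fix a non-principal ultrafilter $\omega$ on $\NN$. The phrase
\emph{almost all $i$} always refers to $\omega$. Let $K$ be the
ultrapower of $k$, and set $O:=k[[t]]$ and $E:=k((t))$.

Let $F$ be a free object of finite rank, and let $\psi_i:F\to G_i$, for
$i\in\NN$, be homomorphisms to members of an admissible class. In the
group case, let $Q$ be the kernel of $F\to\prod_\omega G_i$. In the Lie
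case the ultraproduct is a Lie algebra over $K$, and we let $Q$ be the
kernel of the $K$-linear map $K\otimes F\to\prod_\omega G_i$. We call
$Q$ the \emph{limit kernel}. The quotient $\Gamma$ by $Q$ is an
admissible object over $K$, which we call the \emph{limit}.

\begin{lm}\label{lm:inj}
The natural map $H(\Gamma)\to\prod_\omega H(G_i)$ is injective. If a
nonsingular matrix $L$ over $H(\Gamma)$ is represented by matrices $L_i$
over $H(G_i)$, then almost all $L_i$ are nonsingular.
\end{lm}

\begin{proof}
Finitely many distinct elements of a limit group are distinct in almost
all $G_i$. Finitely many $K$-linearly independent elements of a limit
Lie algebra are $k$-linearly independent in almost all $G_i$, and then
so are the ordered monomials in them, by the Poincar\'e--Birkhoff--Witt
theorem. This proves injectivity. Next, the Ore condition gives a matrix
$L'$ and a non-zero element $d$ over $H(\Gamma)$ with $L'L=dI$. Hence
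$L_i'L_i=d_iI$ and $d_i\neq 0$ for almost all $i$.
\end{proof}

We have to keep track of scalars that vary with $i$. For instance, two
commuting linear elements of a free Lie algebra are proportional, but
their ratio is arbitrary. Let $A\subseteq K$ be a finitely generated
$k$-subalgebra. Choose representing sequences for its generators. Since
$A$ is finitely presented, these define $k$-homomorphisms
$\alpha_i:A\to k$ for almost all $i$, and each $a\in A$ is represented
by $(\alpha_i(a))_i$. An \emph{arc at $i$} is an injective
$k$-homomorphism $\rho:A\to O$ that reduces to $\alpha_i$ modulo $t$.

\begin{lm}\label{lm:arcs}
Arcs exist at almost all $i$.
\end{lm}

\begin{proof}
Some non-zero element of $A$ vanishes on the singular locus, so almost
all $\alpha_i$ are smooth points. At such a point choose regular
parameters $t_1,\ldots,t_e\in A$. The completed local ring is
$k[[t_1,\ldots,t_e]]$. Since $E$ has infinite transcendence degree over
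$k$, we can send the $t_j$ to algebraically independent elements of
$tO$. The resulting map $A\to O$ is injective on $k[t_1,\ldots,t_e]$,
and the domain $A$ is algebraic over this subring. So it is injective.
\end{proof}

Let $K_0$ be the field of fractions of $A$. In the Lie case, we say that
$Q$ is \emph{defined over $A$} if it is spanned by
$Q_0:=Q\cap(K_0\otimes F)$, and we then set
$\Gamma_0:=(K_0\otimes F)/Q_0$. In the group case this condition is
void, and $\Gamma_0$ is the group $\Gamma$ with coefficient field $K_0$.
An arc $\rho$ embeds $K_0$ in $E$, and by extension of scalars it turns
$\Gamma_0$ into an object $\Gamma_\rho$ over $E$.

\begin{de}
Suppose that $Q$ is defined over $A$. An index $i$ is \emph{good} for
$A$ if there is an arc at $i$ and the following holds.
\begin{enumerate}
\item In the group case, $\psi_i(Q)=1$.
\item In the Lie case, for every arc $\rho$ at $i$ and every
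$f\in O\otimes F$ that vanishes in $\Gamma_\rho$, we have
$\psi_i(f\bmod t)=0$.
\end{enumerate}
The sequence $(\psi_i)$ is \emph{tame} if $Q$ is defined over some $A$
for which almost all $i$ are good. A class is tame if it is admissible
and all such sequences, for all $F$, are tame.
\end{de}

An algebra $A$ as in this definition may be replaced by any larger one,
because arcs restrict to arcs. For groups, tameness is the usual
ultrafilter criterion for equational Noetherianity; see
\cite[Section~3]{GH}. The class consisting of the trivial object is
tame, and the subobjects of members of a tame class form a tame class.
If $\cG$ and $\cG'$ are tame, then so is the class of products
$G\times G'$ with $G\in\cG$ and $G'\in\cG'$: the limit kernel is then an
intersection of two limit kernels, and intersections commute with
extension of scalars.

The following proposition is proved in Section~\ref{sec:rank}. Note that
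its conclusion concerns all matrices at a single index $i$.

\begin{prop}\label{prop:rank}
Let $i$ be good, let $\rho$ be an arc at $i$, and let $m\geq 1$. Set
$R_m:=O\otimes H(F)^{\otimes m}$. Let
\[ \lambda:R_m\to H(\Gamma_\rho)^{\otimes m}
\quad\text{and}\quad \mu:R_m\to H(G_i)^{\otimes m} \]
be the natural map and the map given by $t\mapsto 0$ and $\psi_i$,
respectively. If $M$ is a square matrix over $R_m$ and $\mu(M)$ is
nonsingular, then $\lambda(M)$ is nonsingular.
\end{prop}

\begin{cor}\label{cor:tame}
A tame class is equationally Noetherian. In the Lie case this holds for
enveloping equations without constants as well. Conversely, an
admissible, equationally Noetherian class of groups is tame.
\end{cor}

\begin{proof}
Suppose that a system has no equivalent finite subsystem. Then we can
choose equations $s_1,s_2,\ldots$ from it and homomorphisms $\psi_i$
such that $\psi_i$ solves $s_1,\ldots,s_{i-1}$ but not $s_i$. In the
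group case all $s_j$ lie in $Q$, so no index is good. In the Lie case,
regard the $s_j$ as elements of $H(F)$. By Lemma~\ref{lm:inj} they
vanish in $H(\Gamma)$, hence in $H(\Gamma_0)$ and in each
$H(\Gamma_\rho)$. For a good $i$ this contradicts
Proposition~\ref{prop:rank}, applied to the $1\times 1$-matrix $(s_i)$.

For the converse, the system $Q$ is equivalent to a finite subsystem,
and almost all $\psi_i$ solve that subsystem.
\end{proof}

The next three sections are devoted to the induction step.

\begin{thm}\label{thm:step}
If $\cG$ is tame, then so is $W_c(\cG)$.
\end{thm}

\section{Tensors with fractions as coefficients}\label{sec:fractions}

Write $[m]:=\{1,\ldots,m\}$. A \emph{coefficient system} $B$ consists of
rings $B_1,B_2,\ldots$ and a ring homomorphism $\pi^*:B_j\to B_m$ for
each partially defined surjection $\pi$ from $[m]$ onto $[j]$. We
require that $\pi\mapsto\pi^*$ is functorial, and that the images of
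$\pi_1^*$ and $\pi_2^*$ in $B_m$ commute when $\pi_1$ and $\pi_2$ have
disjoint domains.

\begin{ex}\label{ex:systems}
For a cocommutative Hopf algebra $H$, the rings $H^{\otimes m}$ form a
coefficient system. The map $\pi^*$ distributes the $s$-th tensor factor
over the positions $\pi^{-1}(s)$ by the iterated coproduct, and it puts
$1$ in the positions where $\pi$ is undefined. Applying the counit at
all positions except one in each fibre gives a left inverse, so $\pi^*$
is injective. For admissible $G$ it therefore extends uniquely to the
skew fields of fractions. Thus the $D_m(G)$ form a coefficient system
$D(G)$. \hfill$\diamondsuit$
\end{ex}

Given $m=m_1+\cdots+m_j$ with all $m_s\geq 1$, cut $[m]$ into
consecutive blocks of these sizes. Collapsing the blocks gives a map
$\Delta_{m_1,\ldots,m_j}:B_j\to B_m$. Identifying the $s$-th block with
$[m_s]$ gives a map $B_{m_s}\to B_m$, and we write
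$b_1\otimes\cdots\otimes b_j$ for the product of the images of elements
$b_s\in B_{m_s}$.

For a set $X$, let $T_B(X)$ consist of the finite sums $\sum_u b_u u$,
where $u$ runs over the words in $X$ of length $1\leq |u|\leq c$ and
$b_u\in B_{|u|}$. Longer words are set to zero throughout. Multiply by
the rule $(bu)(b'u'):=(b\otimes b')uu'$, and let $h\in B_1$ act by
$h\cdot(bu):=(\Delta_{|u|}(h)b)u$. For the system $(H^{\otimes m})_m$
this is the tensor algebra of $HX$ in degrees $1,\ldots,c$, with its
usual $H$-action. Since free Lie algebras embed in tensor algebras, we
obtain $H(G)$-linear embeddings of Lie algebras
\[ \Lie(H(G)X)\subseteq T_{D(G)}(X) \]
for all admissible $G$.

Given elements $z_x=\sum_u z_{x,u}u\in T_B(Y)$ for $x\in X$, define the
\emph{substitution} $\sigma_z:T_B(X)\to T_B(Y)$ as the additive map with
\[ \sigma_z(b\,x_1\cdots x_j):=\sum_{u_1,\ldots,u_j}
\Delta_{|u_1|,\ldots,|u_j|}(b)\,
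(z_{x_1,u_1}\otimes\cdots\otimes z_{x_j,u_j})\;u_1\cdots u_j. \]
This is the composition rule in the semidirect product of an operad with
a Hopf algebra \cite{SW}, used here with fractions.

\begin{lm}\label{lm:subst}
Substitutions are compatible with morphisms of coefficient systems, and
they have the following properties.
\begin{enumerate}
\item The map $\sigma_z$ is multiplicative and $B_1$-linear, and
$\sigma_z(x)=z_x$.
\item We have $\sigma_{z'}\circ\sigma_z=\sigma_{z''}$, where
$z''_x:=\sigma_{z'}(z_x)$.
\item If $X=Y$ is finite and the matrix $L=(z_{x,y})_{x,y\in X}$ is
invertible over $B_1$, then $\sigma_z$ is bijective.
\end{enumerate}
\end{lm}

\begin{proof}
The axioms imply that a composite of two maps $\Delta$ is again such a
map, that $\otimes$ is associative, and that
\[ (b\otimes b')(e\otimes e')=be\otimes b'e', \qquad
\Delta(b\otimes b')=\Delta(b)\otimes\Delta(b'), \]
with the appropriate block sizes. This gives (1). For (2), expand both
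sides on $b\,x_1\cdots x_j$. Let $b_s$ be a coefficient of $z_{x_s}$,
and let $e_s$ be a tensor product of coefficients of $z'$, one for each
letter of the word belonging to $b_s$. The corresponding terms on the
two sides agree, because
\[ \Delta\bigl(\Delta(b)(b_1\otimes\cdots\otimes b_j)\bigr)
(e_1\otimes\cdots\otimes e_j)
=(\Delta\circ\Delta)(b)
\bigl(\Delta(b_1)e_1\otimes\cdots\otimes\Delta(b_j)e_j\bigr). \]
For (3), filter by word length. This filtration is finite, and on the
associated graded group $\sigma_z$ induces the linear substitution with
matrix $L$. By (2), the linear substitution with matrix $L^{-1}$ is
inverse to it.
\end{proof}

\begin{ex}
Let $G$ be infinite cyclic with generator $g$, let $c=2$, and take
$z=(x_1,\,x_2,\,(g-1)x_3-[x_1,x_2])$. Then
\[ \sigma_z^{-1}(x_3)=(g-1)^{-1}x_3+(g\otimes g-1)^{-1}(x_1x_2-x_2x_1). \]
The second coefficient lies in $D_2(G)$ but not in
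$D_1(G)\otimes D_1(G)$. This is why we use a separate skew field in each
degree. \hfill$\diamondsuit$
\end{ex}

\section{Adapted coordinates on the limit}\label{sec:coordinates}

We start the proof of Theorem~\ref{thm:step}. Let $F$ be free on
$f_1,\ldots,f_n$, and let $\varphi_i:F\to W_c(G_i,Y_i)$ be homomorphisms
with $G_i\in\cG$. Set $N_i:=\Lie(H(G_i)Y_i)$ and write
\[ \varphi_i(f_l)=(\xi_{il},\psi_i(f_l)), \]
where $\xi_{il}\in N_i$ and $\psi_i:F\to G_i$ is a homomorphism. The
sequence $(\psi_i)$ is tame, and we keep the notation $Q,\Gamma$ for it.

Let $X:=\{x_1,\ldots,x_n\}$. The homomorphism $F\to W_c(F,X)$ with
$f_l\mapsto(x_l,f_l)$ has the form $f\mapsto(p_f,f)$. In the Lie case
$p_f$ is linear in $f$, and we use the same notation after extending
scalars. Let $\ev_i:\Lie(H(F)X)\to N_i$ be the Lie homomorphism with
$hx_l\mapsto\psi_i(h)\xi_{il}$. It is equivariant along $\psi_i$, so
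checking on generators gives
\begin{equation}\label{eq:split}
\varphi_i(f)=(\ev_i(p_f),\psi_i(f)) \quad\text{for all } f\in F.
\end{equation}
Since $\Gamma$ acts on $\prod_\omega N_i$, the $\ev_i$ induce an
$H(\Gamma)$-linear homomorphism of Lie algebras over $K$,
\[ \ev:\cL:=\Lie(H(\Gamma)X)\longrightarrow\prod\nolimits_\omega N_i. \]
The target is graded in degrees $1,\ldots,c$. For $j\geq 1$, let $\cL_j$
consist of the $p\in\cL$ for which $\ev(p)$ has no terms of degree less
than $j$. These are $H(\Gamma)$-submodules with
$[\cL_s,\cL_{s'}]\subseteq\cL_{s+s'}$, and we have $\cL_1=\cL$ and
$\cL_{c+1}=\ker\ev$. Let $V_j\subseteq H(\Gamma)X$ be the submodule of
linear parts of elements of $\cL_j$.

We will use the Shirshov--Witt theorem \cite{Shirshov,Witt} in the
following form: \emph{if no member of a family of homogeneous elements
in a free Lie algebra over a field lies in the subalgebra generated by
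the other members, then the family satisfies no non-trivial Lie
relation.}

\begin{lm}\label{lm:free}
For $2\leq j\leq c+1$ we have
$\cL_j\cap[\cL,\cL]=\sum_{s=1}^{j-1}[\cL_s,\cL_{j-s}]$.
\end{lm}

\begin{proof}
Choose a $K$-basis of $V_{c+1}$, and extend it successively to bases of
$V_c,\ldots,V_1$. Lift each basis vector chosen at stage $V_w$ to an
element $b\in\cL_w$, and give $b$ weight $w$. These lifts generate the
nilpotent Lie algebra $\cL$. If $b$ has weight $w\leq c$, then we write
$\bar b$ for the degree-$w$ component of $\ev(b)$.

We claim that the $\bar b$ satisfy no non-trivial Lie relation over $K$
that is homogeneous of weight at most $c$. Such a relation involves
finitely many $\bar b$ and finitely many coefficients. So for almost all
$i$ it yields a non-trivial relation over $k$ among homogeneous
representatives of these $\bar b$. As its degree is at most $c$, this
relation holds in the free Lie algebra on $H(G_i)Y_i$. By the
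Shirshov--Witt theorem, one of the representatives lies in the
subalgebra generated by the others. For almost all $i$ this happens for
the same element $b_0$, of weight $w$ say. Its representative is a
linear combination of the finitely many Lie monomials of weight $w$ in
the others, and the sequences of coefficients define elements of $K$.
Hence there is a Lie polynomial $q$ of weight $w$ in the lifts other
than $b_0$ such that $b_0-q\in\cL_{w+1}$. The linear part of $b_0-q$ is
then a non-trivial combination of basis vectors of weight $w$ that lies
in $V_{w+1}$. This contradiction proves the claim.

Now let $p\in\cL_j\cap[\cL,\cL]$, and write $p$ as a Lie polynomial
without linear terms in the lifts. If the lowest non-zero homogeneous
part of this polynomial had weight $e<j$, then its value at the $\bar b$
would be the degree-$e$ component of $\ev(p)$, which is zero. The claim
rules this out. So $p$ is a combination of brackets of two Lie monomials
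whose weights add up to at least $j$, and each such bracket lies in some
$[\cL_s,\cL_{j-s}]$. The other inclusion is clear.
\end{proof}

The basis in this proof is in general infinite. Over $D_1(\Gamma)$,
however, the $V_j$ span a flag in a left vector space of dimension $n$.
Choosing a basis adapted to that flag, we find
\[ w_1,\ldots,w_n\in\{1,\ldots,c+1\}
\quad\text{and}\quad a_l\in\cL_{w_l} \quad (l=1,\ldots,n) \]
such that, for each $j\leq c+1$, the linear parts of the $a_l$ with
$w_l\geq j$ form a basis of $D_1(\Gamma)V_j$. In particular, the matrix
$L$ of linear parts of $a=(a_1,\ldots,a_n)$ is nonsingular. By
Lemma~\ref{lm:subst}, $\sigma_a$ is an automorphism of
$T_{D(\Gamma)}(X)$.

Give the letter $x_l$ weight $w_l$, and give a word the sum of the
weights of its letters. For any coefficient system $B$, let
$T_B^{[j]}\subseteq T_B(X)$ consist of the elements in which only words
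of weight at least $j$ occur.

\begin{prop}\label{prop:weight}
For $1\leq j\leq c+1$ we have
$\sigma_a^{-1}(\cL_j)\subseteq T^{[j]}_{D(\Gamma)}$.
\end{prop}

\begin{proof}
We use induction on $j$, the case $j=1$ being trivial. Let $j\geq 2$ and
$p\in\cL_j$. Express the linear part of $p$ in our basis and clear
denominators on the left. This gives $d,d_l\in H(\Gamma)$ with $d\neq 0$
such that
\[ q:=d\cdot p-\sum_{w_l\geq j}d_l\cdot a_l \]
has no linear part. Thus $q\in\cL_j\cap[\cL,\cL]$. Since $\sigma_a^{-1}$
is multiplicative, Lemma~\ref{lm:free} and the induction hypothesis give
$\sigma_a^{-1}(q)\in T^{[j]}_{D(\Gamma)}$. Hence
\[ d\cdot\sigma_a^{-1}(p)=\sigma_a^{-1}(q)+\sum_{w_l\geq j}d_lx_l
\in T^{[j]}_{D(\Gamma)}. \]
The action of $d$ multiplies the coefficient of a word $u$ by the unit
$\Delta_{|u|}(d)$, so it does not change the set of words that occur.
\end{proof}

\section{Back to individual solutions}\label{sec:back}

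Choose a finitely generated $A\subseteq K$ that witnesses the tameness
of $(\psi_i)$ and is so large that the $a_l$ lift to
$A\otimes\Lie(H(F)X)$. Fix such lifts, and denote them by $a_l$ as well.
By the definition of $\cL_{w_l}$ and by Lemma~\ref{lm:inj}, almost all
$i$ satisfy the following conditions:
\begin{enumerate}
\item[(a)] $i$ is good for $A$ and the sequence $(\psi_i)$;
\item[(b)] for each $l$, the element $z_{il}:=\ev_i(\alpha_i(a_l))$ has
no terms of degree less than $w_l$; and
\item[(c)] the matrix of linear parts of the $\alpha_i(a_l)$ has a
nonsingular image over $H(G_i)$.
\end{enumerate}
Let $J$ be the set of these $i$. The matrix $L$ is nonsingular over
$H(\Gamma_0)$, so $\sigma_a^{-1}$ is defined over $K_0$ and over every
extension field of $K_0$.

\begin{prop}\label{prop:special}
Let $i\in J$, let $\rho$ be an arc at $i$, and let
$p\in O\otimes\Lie(H(F)X)$. If the image of $p$ in
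$T_{D(\Gamma_\rho)}(X)$ is mapped into $T^{[c+1]}_{D(\Gamma_\rho)}$ by
$\sigma_a^{-1}$, then $\ev_i(p\bmod t)=0$.
\end{prop}

\begin{proof}
We use the description of specialisations of skew fields by matrices
\cite[Chapter~4]{Cohn}. In the notation of Proposition~\ref{prop:rank},
let $\Lambda_m\subseteq D_m(\Gamma_\rho)\times D_m(G_i)$ be the set of
pairs
\[ \bigl(\lambda(u)\lambda(M)^{-1}\lambda(v),\
\mu(u)\mu(M)^{-1}\mu(v)\bigr), \]
where $u$ is a row, $v$ is a column and $M$ is a square matrix over
$R_m$ with $\mu(M)$ nonsingular. By that proposition, $\lambda(M)$ is
then nonsingular too. The set $\Lambda_m$ contains the image of $R_m$.
It is a ring, since sums and products are represented by means of the
matrices
\[ \begin{pmatrix}M&0\\0&M'\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}M&-vu'\\0&M'\end{pmatrix}. \]
The maps $\pi^*$ of Example~\ref{ex:systems} commute with $\lambda$ and
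$\mu$ and preserve nonsingularity. So the $\Lambda_m$ form a coefficient
system $\Lambda$, which projects to $D(\Gamma_\rho)$ and to $D(G_i)$.

The first projection is injective. Indeed, if the first entry of the
pair above is zero, then the matrix
$\left(\begin{smallmatrix}M&v\\u&0\end{smallmatrix}\right)$ is singular
under $\lambda$. By Proposition~\ref{prop:rank} it is singular under
$\mu$, which means that the second entry is zero.

Regard $p$, and via $\rho$ also the $a_l$, as elements of
$T_\Lambda(X)$. By (c), the matrix of linear parts of $a$ is invertible
over $\Lambda_1$. So Lemma~\ref{lm:subst} gives an element
$\tilde p\in T_\Lambda(X)$ with $p=\sigma_a(\tilde p)$. By the
hypothesis and the injectivity of the first projection, $\tilde p$ lies
in $T_\Lambda^{[c+1]}$. Its second projection $\tilde p_i$ therefore
lies in $T^{[c+1]}_{D(G_i)}$.

Apply the second projection to $p=\sigma_a(\tilde p)$, and then
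substitute $\xi_{il}$ for $x_l$. By parts (1) and (2) of
Lemma~\ref{lm:subst}, we obtain
\[ \ev_i(p\bmod t)=\sigma_{(z_{i1},\ldots,z_{in})}(\tilde p_i)
\quad\text{in } T_{D(G_i)}(Y_i). \]
By (b), this substitution turns a word of weight greater than $c$ into
words of length greater than $c$. So the right-hand side is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
Let $P$ be the limit kernel of $(\varphi_i)$. By \eqref{eq:split}, an
element $f$ lies in $P$ if and only if $f\in Q$ and the image of $p_f$
in $\cL$ lies in $\cL_{c+1}$.

Consider first the group case, and let $i\in J$ and $f\in P$. Then
$\psi_i(f)=1$ by (a). By Proposition~\ref{prop:weight}, only words of
weight greater than $c$ occur in $\sigma_a^{-1}(p_f)$. This element is
defined over $K_0$, so the same is true after extension of scalars to
$E$ along an arc at $i$. Proposition~\ref{prop:special} gives
$\ev_i(p_f)=0$. Hence $\varphi_i(P)=1$ for all $i\in J$, as required.

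In the Lie case, consider for each extension field $K'$ of $K_0$ the
$K'$-linear map
\[ \Psi_{K'}:K'\otimes F\to
\Gamma'\oplus\bigl(T_{D(\Gamma')}(X)/T^{[c+1]}_{D(\Gamma')}\bigr),
\qquad f\mapsto\bigl(f,\sigma_a^{-1}(p_f)\bigr), \]
where $\Gamma':=K'\otimes_{K_0}\Gamma_0$. Finitely many elements of
$D_m(\Gamma_0)$ have a common left denominator, so the natural maps
$K'\otimes_{K_0}D_m(\Gamma_0)\to D_m(\Gamma')$ are injective. It follows
that
\begin{equation}\label{eq:basechange}
\ker\Psi_{K'}=K'\otimes_{K_0}\ker\Psi_{K_0}.
\end{equation}
Moreover, for $i\in J$ and any arc at $i$, condition (a) and
Proposition~\ref{prop:special} show that
\begin{equation}\label{eq:kills}
\varphi_i(f\bmod t)=0 \quad\text{for all }
f\in(O\otimes F)\cap\ker\Psi_E.
\end{equation}

We claim that $P=\ker\Psi_K$. Proposition~\ref{prop:weight} gives the
inclusion $\subseteq$. Conversely, let $f\in\ker\Psi_K$, and choose a
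finitely generated $A'\supseteq A$ with $f\in A'\otimes F$. For almost
all $i$ there is an arc $\rho$ of $A'$ at $i$, and it restricts to an
arc of $A$. By \eqref{eq:basechange} we have $\rho(f)\in\ker\Psi_E$, so
\eqref{eq:kills} gives $\varphi_i(\alpha_i(f))=0$ for almost all $i$.
Thus $f\in P$.

Now \eqref{eq:basechange} shows that $P$ is defined over $A$, and
\eqref{eq:kills} shows that every $i\in J$ is good for $A$ and the
sequence $(\varphi_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
By Corollary~\ref{cor:tame}, the class $\cG$ is tame. Hence so is
$W_c(\cG)$. The groups in question embed in members of $W_c(\cG)$ by
Lemma~\ref{lm:embedding}, and we apply Corollary~\ref{cor:tame} again.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main1} and~\ref{thm:main2}]
Extension of scalars embeds a free polynilpotent Lie algebra in one of
the same type over the algebraic closure, so we may work over $k$.
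Starting from the trivial object, Lemma~\ref{lm:embedding} and
Theorem~\ref{thm:step} show by induction on $r$ that the free
polynilpotent objects of type $(c_1,\ldots,c_r)$ form a tame class.
Corollary~\ref{cor:tame} then settles all assertions about systems
without constants.

We now allow constants. A failure of equational Noetherianity in
$\Phi/\Phi_r$ is witnessed by countably many equations and solutions.
These lie in a retract generated by countably many of the free
generators. So we may assume that $\Phi$ is free on a finite or
countable set $Y=\{y_1,y_2,\ldots\}$. It suffices to embed $\Phi/\Phi_r$
in a finitely generated member $B$ of a tame class: every constant is an
expression in the generators of $B$, and these can be treated as
finitely many further unknowns.

We construct $B$ by induction on $r$. Suppose that $G:=\Phi/\Phi_{r-1}$
embeds in such a $B$. Set $B':=B\times Z$, where $Z$ is the free object
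on one generator $z$. As $Z$ is free nilpotent, $B'$ lies in a tame
class. The $H(G)$-linear map $H(G)Y\to H(B')y$ with $y_s\mapsto z^sy$ is
injective, so it induces an embedding
\[ W_{c_r}(G,Y)\hookrightarrow W_{c_r}(B',\{y\}). \]
It sends the generators $(y_s,\bar y_s)$ of $\Phi/\Phi_r$ into the
subobject generated by $B'$ and $y$. That subobject is finitely
generated, and it lies in a tame class by Theorem~\ref{thm:step}.
\end{proof}

\section{Semicontinuity of rank}\label{sec:rank}

It remains to prove Proposition~\ref{prop:rank}. For groups, the
following lemma goes back to Strebel \cite{Strebel}. We include a proof
that also covers Lie algebras.

\begin{lm}\label{lm:strebel}
Let $G\to\bar G$ be a homomorphism of admissible objects over a field.
If a square matrix $M$ over $H(G)$ has a nonsingular image over
$H(\bar G)$, then $M$ is nonsingular.
\end{lm}

\begin{proof}
We may assume that the homomorphism is surjective. Intersecting its
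kernel with an admissible series of $G$, we factor it into surjections
of admissible objects with abelian kernels, torsion-free in the group
case. So assume that the kernel $N$ is of this kind.

Let $\fn$ be the augmentation ideal of $H(N)$. Then
$\bigcap_j\fn^j=0$. For Lie algebras this holds because $H(N)$ is a
polynomial ring. For groups, the characteristic is zero, and the
exponential map embeds $H(N)$ in the completed symmetric algebra of the
vector space obtained from $N$ by extension of scalars.

The kernel of $H(G)\to H(\bar G)$ is $I=\fn H(G)$, and
$I^j=\fn^jH(G)$. Since $H(G)$ is a free left $H(N)$-module, we have
$\bigcap_jI^j=0$, and
\[ I^j/I^{j+1}\cong(\fn^j/\fn^{j+1})\otimes H(\bar G) \]
is a free right $H(\bar G)$-module. Suppose that $uM=0$ for a non-zero
row $u$, and take $j$ maximal such that all entries of $u$ lie in $I^j$.
Reduce modulo $I^{j+1}$ and expand in a basis of $\fn^j/\fn^{j+1}$. This
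gives a non-zero row over $H(\bar G)$ that is annihilated by the image
of $M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rank}]
We use the following observation. Let $S$ be an $O$-algebra that is free
as an $O$-module. If a matrix over $S$ annihilates a non-zero row over
$E\otimes_OS$, then its reduction annihilates a non-zero row over
$S/tS$. Indeed, a suitable power of $t$ scales the row into $S$ but not
into $tS$.

In the group case, $\psi_i$ factors through $\Gamma$, because $i$ is
good. By Lemma~\ref{lm:strebel}, the image of $M$ over $k[\Gamma^m]$ is
nonsingular. Now apply the observation to $S=O[\Gamma^m]$.

In the Lie case, let $C$ be the image of $(O\otimes F)^m$ in
$\Gamma_\rho^m$. This is a solvable Lie algebra over $O$, and as an
$O$-module it is torsion-free and countably generated. Because $i$ is
good, the map $F^m\to G_i^m$ factors through $C/tC$. So the image of $M$
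over $U(C/tC)$ is nonsingular by Lemma~\ref{lm:strebel}.

The ideal $C_\infty:=\bigcap_jt^jC$ is an $E$-subspace, and hence an
ideal of $\Gamma_\rho^m$. The quotient $C':=C/C_\infty$ is torsion-free
and countably generated, and $\bigcap_jt^jC'=0$. Over a complete
discrete valuation ring every such module is free
\cite[Theorem~20]{Kaplansky}. By the Poincar\'e--Birkhoff--Witt theorem,
the enveloping algebra $S$ of $C'$ over $O$ is $O$-free as well. We have
\[ S/tS=U(C/tC) \quad\text{and}\quad
E\otimes_OS=U(\Gamma_\rho^m/C_\infty). \]
By the observation, $M$ is nonsingular over the latter algebra. A last
application of Lemma~\ref{lm:strebel}, this time over $E$, shows that it
is nonsingular over $U(\Gamma_\rho^m)$.
\end{proof}

\section{Discussion}\label{sec:disc}

The Main Theorem has the usual geometric consequence that every
algebraic set over a free polynilpotent group or Lie algebra is a finite
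union of irreducible ones. It also gives a strong Hopf property. Fix a
type, and consider a sequence of surjections $F/S_1\to F/S_2\to\cdots$
between finitely generated objects that are residually free
polynilpotent of that type. The system $\bigcup_jS_j$ is equivalent to a
finite subsystem, which lies in some $S_j$. The residual property of
$F/S_j$ then forces $S_j$ to be the whole union. So all but finitely
many of the surjections are isomorphisms.

We end with three questions that our argument does not answer.
\begin{enumerate}
\item Can the finite subsystem be chosen independently of the type? In
particular, do the free solvable groups of all derived lengths form an
equationally Noetherian class? Our proof needs a bound on the derived
length to ensure that $H(\Gamma)$ is an Ore domain.

\item Can the variety of all nilpotent groups of class at most $c$ be
replaced by any nilpotent variety whose free groups are torsion-free?
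The step that would need a substitute is Lemma~\ref{lm:free}, which
relies on the Shirshov--Witt theorem.

\item Does the Main Theorem hold for free polynilpotent pro-$p$ groups?
Their wreath product embeddings involve completed group algebras, for
which we have no counterpart of Section~\ref{sec:fractions}.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BMR99}
G.~Baumslag, A.~Myasnikov and V.~Remeslennikov,
Algebraic geometry over groups. I. Algebraic sets and ideal theory,
\emph{J. Algebra} 219 (1999), 16--79.

\bibitem{BMRom}
G.~Baumslag, A.~Myasnikov and V.~Roman'kov,
Two theorems about equationally Noetherian groups,
\emph{J. Algebra} 194 (1997), 654--664.

\bibitem{Bryant}
R.~M. Bryant, The verbal topology of a group,
\emph{J. Algebra} 48 (1977), 340--346.

\bibitem{Cohn}
P.~M. Cohn, \emph{Skew Fields: Theory of General Division Rings},
Cambridge University Press, 1995.

\bibitem{ESS}
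D.~Erman, S.~V Sam and A.~Snowden,
Big polynomial rings and Stillman's conjecture,
\emph{Invent. Math.} 218 (2019), 413--439.

\bibitem{GH}
D.~Groves and M.~Hull,
Homomorphisms to acylindrically hyperbolic groups I: Equationally
noetherian groups and families, arXiv:1704.03491.

\bibitem{GR}
Ch.~K. Gupta and N.~S. Romanovskii,
The property of being equationally Noetherian for some soluble groups,
\emph{Algebra and Logic} 46 (2007), 28--36.

\bibitem{Kaplansky}
I.~Kaplansky, \emph{Infinite Abelian Groups}, revised edition,
University of Michigan Press, 1969.

\bibitem{KV}
M.~Kudlinska and M.~Valiunas,
Free-by-cyclic groups are equationally Noetherian, arXiv:2407.08809.

\bibitem{Rom}
N.~S. Romanovskii, Equational Noetherianness of rigid soluble groups,
\emph{Algebra and Logic} 48 (2009), 147--160.

\bibitem{RS}
N.~S. Romanovskii and I.~P. Shestakov,
Noetherianness of wreath products of Abelian Lie algebras with respect
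to equations of universal enveloping algebra,
\emph{Algebra and Logic} 47 (2008), 269--278.

\bibitem{SW}
P.~Salvatore and N.~Wahl,
Framed discs operads and Batalin--Vilkovisky algebras,
\emph{Q. J. Math.} 54 (2003), 213--231.

\bibitem{Shev}
A.~Shevlyakov, Lectures notes in universal algebraic geometry,
arXiv:1601.02743.

\bibitem{Shirshov}
A.~I. Shirshov, Subalgebras of free Lie algebras,
\emph{Mat. Sbornik} 33 (1953), 441--452.

\bibitem{Shm1}
A.~L. Shmel'kin, Wreath products and varieties of groups,
\emph{Izv. Akad. Nauk SSSR Ser. Mat.} 29 (1965), 149--170.

\bibitem{Shm2}
A.~L. Shmel'kin,
Wreath products of Lie algebras and their application in the theory of
groups, \emph{Trudy Moskov. Mat. Obshch.} 29 (1973), 247--260.

\bibitem{Strebel}
R.~Strebel,
Homological methods applied to the derived series of groups,
\emph{Comment. Math. Helv.} 49 (1974), 302--332.

\bibitem{Witt}
E.~Witt, Die Unterringe der freien Lieschen Ringe,
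\emph{Math. Z.} 64 (1956), 195--216.

\end{thebibliography}

\end{document}
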